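\documentclass{amsart}

\usepackage[vcentermath]{youngtab}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Dense orbits and smooth orbital varieties]{On the duality between dense Borel orbits and smoothness for orbital varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The orbital varieties of $\mathfrak{gl}_n$ are indexed by standard Young tableaux. Fresse and Melnikov observed that, in all the cases they could compute, an orbital variety has a dense Borel orbit exactly when the orbital variety of the transposed tableau is smooth. We settle this duality for arbitrary tableaux. First we classify the orbital varieties with a dense Borel orbit: a tableau determines a Bruhat interval, and a dense orbit exists if and only if the transpositions along a maximal chain of this interval form a forest. From this we deduce that a dense orbit always forces the transposed orbital variety to be smooth. The converse fails for every $n\geq 8$. The proofs use lattices over $\C[[t]]$ for the dense orbits, and compositions of Lagrangian correspondences for the smoothness.
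\end{abstract}

\section{Introduction}

\subsection{Orbital varieties, and a question}

Let $G=\mathrm{GL}_n(\C)$, let $B\subset G$ be the upper triangular subgroup, and let $\mathfrak{n}$ be the space of strictly upper triangular matrices. For a partition $\lambda$ of $n$, let $\mathcal{O}_\lambda$ be the set of nilpotent matrices of Jordan type $\lambda$. The irreducible components of $\mathcal{O}_\lambda\cap\mathfrak{n}$ are the orbital varieties. They have dimension $\frac12\dim\mathcal{O}_\lambda$ and are indexed by the standard Young tableaux of shape $\lambda$ \cite{Spa77,Spa82}. Namely, write $T_{\leq i}$ for the subtableau of $T$ with entries $1,\ldots,i$. Then $X_T$ is the closure in $\mathcal{O}_\lambda\cap\mathfrak{n}$ of the set of matrices whose upper left $i\times i$ block has the shape of $T_{\leq i}$ as its Jordan type, for every $i$.

The group $B$ acts on $X_T$ by conjugation, and it need not have a dense orbit \cite{Melnikov}. The first question that we consider is:
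\begin{equation}
\label{Q1}
\mbox{for which tableaux $T$ does $X_T$ have a dense $B$-orbit?}
\end{equation}

\subsection{Transposition, and another question}

Orbital varieties need not be smooth either. Each nilpotent orbit of a classical Lie algebra contains a smooth one \cite{FM18}, but in type A only a short list of orbits contain no singular one \cite{FM10}.

Let $T^*$ be the transpose of $T$. Fresse \cite{Fresse} proved that $X_{T^*}$ is smooth whenever $X_T$ has a dense orbit of a special kind, coming from a Jordan basis. Fresse and Melnikov \cite{FM11,FM13} then gave several criteria for smoothness and for the existence of a dense orbit. They found that transposition exchanges the two properties in every case that they could compute. This leads to the question:
\begin{equation}
\label{Q2}
\mbox{does $X_T$ have a dense $B$-orbit if and only if $X_{T^*}$ is smooth?}
\end{equation}

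In this paper {\em we answer (\ref{Q1}) and (\ref{Q2}) for all tableaux}.

\subsection{Relation with Springer fibers}

Let $x$ be a nilpotent endomorphism of type $\lambda$ of an $n$-dimensional space $V$, and let $Z(x)$ be its centralizer in $\mathrm{GL}(V)$, a connected group. The Springer fiber $\mathcal{B}_x$ consists of the $x$-stable complete flags $V_\bullet$, and its dimension is $\sum_k\binom{\lambda^*_k}{2}$. Let $\mathcal{B}_x^T$ be the set of flags such that the type of $x|_{V_i}$ is the shape of $T_{\leq i}$ for all $i$. The closures $K_T=\overline{\mathcal{B}_x^T}$ are the irreducible components of $\mathcal{B}_x$ \cite[\S II.5]{Spa82}. The bases of $V$ in which the matrix of $x$ lies in $X_T$ form a principal $B$-bundle over $K_T$ and a principal $Z(x)$-bundle over $X_T$. This gives the following standard fact.

\begin{proposition}
\label{P1}
The variety $X_T$ is smooth if and only if $K_T$ is smooth. It has a dense $B$-orbit if and only if $K_T$ has a dense $Z(x)$-orbit.
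\end{proposition}

\subsection{Classification of the orbital varieties with a dense orbit}
\label{S1.4}

Put $[c]=\{1,\ldots,c\}$ and, for $\sigma\in\Sn_n$, put $\sigma[c]=\{\sigma(1),\ldots,\sigma(c)\}$. We write $\leq$ for the Bruhat order and $\ell$ for the length. Let $C_1,\ldots,C_r$ be the columns of $T$, viewed as subsets of $[n]$, and let $c_k=|C_k|$. A {\em defining chain} for $T$ is a sequence
\[
\sigma_1\leq\sigma_2\leq\ldots\leq\sigma_r\quad\mbox{with}\quad \sigma_k[c_k]=C_k\ \mbox{ for all $k$}.
\]
This notion comes from standard monomial theory \cite{LMS}, and every standard tableau has a defining chain. By Deodhar's lemma \cite{Deodhar87,LMS}, a nonempty set of the form $\{\sigma'\geq\sigma:\sigma'[c]=C\}$ has a least element, and a nonempty set $\{\sigma'\leq\sigma:\sigma'[c]=C\}$ has a greatest element. We can therefore define two permutations:
\begin{itemize}
\item $w_T$ is the least possible last term of a defining chain. It is found by choosing $\sigma_1,\sigma_2,\ldots,\sigma_r$ in turn as small as possible.
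\item $u_T$ is the greatest possible first term of a defining chain that ends at $w_T$. It is found by choosing $\sigma_{r-1},\ldots,\sigma_1$ in turn as large as possible.
\end{itemize}

Each step of a maximal chain in a Bruhat interval $[u,w]$ exchanges two values, which we view as an edge on the vertex set $[n]$. We say that $[u,w]$ is {\em of forest type} if these $\ell(w)-\ell(u)$ edges are distinct and contain no cycle. This does not depend on the maximal chain (Lemma \ref{L1}).

\begin{theorem}
\label{T1}
For a standard Young tableau $T$, the following are equivalent.
\begin{itemize}
\item[\rm (a)] The orbital variety $X_T$ has a dense $B$-orbit.
\item[\rm (b)] There is a defining chain for $T$ such that $[\sigma_1,\sigma_r]$ is of forest type.
\item[\rm (c)] The interval $[u_T,w_T]$ is of forest type.
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{S4.3}.

\begin{example}
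For $T=\mbox{\scriptsize$\young(12,34)$}$ we have $u_T=1324$ and $w_T=2413$. The chain $1324<2314<2413$ has edges $\{1,2\}$ and $\{3,4\}$, so there is a dense orbit. For $T=\mbox{\scriptsize$\young(1246,35)$}$ we have $u_T=132546$ and $w_T=641235$. There are $8-2=6$ edges on $6$ vertices, so there is no dense orbit. The transpose of this tableau indexes the first singular component of a Springer fiber \cite{Spa82,Fresse}.
\end{example}

\subsection{Main results on the duality}

One implication in (\ref{Q2}) always holds, and the other does not.

\begin{theorem}
\label{T2}
Let $T$ be any standard Young tableau. If $X_T$ has a dense $B$-orbit, then the orbital variety $X_{T^*}$ and the Springer fiber component $K_{T^*}$ are smooth.
\end{theorem}

\begin{theorem}
\label{T3}
For every $n\geq 8$ there is a standard tableau $T$ with $n$ boxes such that $X_{T^*}$ is smooth and $X_T$ has no dense $B$-orbit.
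\end{theorem}

The proofs are given in Sections \ref{S5.3} and \ref{S6}.

A similar duality is known for conormal bundles of Schubert cells. Lapid and M\'inguez \cite{LM} related dense orbits in these bundles to smooth points of Schubert varieties. Aoki \cite{Aoki} extended their result, proving a conjecture of Mellit, by means of a criterion that requires each graph in a certain sequence to be a forest. Lapid \cite{Lapid} gave a greedy algorithm for the existence of an open orbit, with applications to Lusztig's nilpotent varieties. In the duality of \cite{LM,Aoki} the smooth object is a Schubert variety, whose tangent spaces are known. Here it is a component of a Springer fiber, which is given only as a closure. Our proofs do not use the results of these papers.

\subsection{Organization of the paper}

Section \ref{S2} recalls facts on Richardson varieties. In Section \ref{S3} we represent the points of $\mathcal{B}_x$ by flags over $\C((t))$, in the spirit of Lusztig's embedding of the nilpotent cone in the affine Grassmannian \cite{Lusztig}.

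Theorem \ref{T1} is proved in Section \ref{S4}. We bound the dimension of an orbit by following a segment of norms between two lattices. This is a version in linear algebra of the folded galleries and paths of Gaussent--Littelmann \cite{GL} and Kapovich--Millson \cite{KM}. In the other direction, we move a general flag into a Richardson variety on which the diagonal torus has finitely many orbits.

Theorem \ref{T2} is proved in Section \ref{S5}. An interval of forest type has a wiring diagram, obtained from the parametrization of Deodhar \cite{Deodhar85} and Marsh--Rietsch \cite{MR}, in which a route is determined by its end. We read this diagram as a sequence of the correspondences between partial flag varieties used in Ginzburg's construction of the representations of $\mathfrak{gl}_n$ \cite[Chapter 4]{CG}. Uniqueness of routes makes their composition transverse, and the result is a smooth model of $K_{T^*}$. Section \ref{S6} contains the example that proves Theorem \ref{T3}.

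\section{Some preliminaries on Bruhat intervals}
\label{S2}

Let $H\subset G$ be the diagonal torus, and let $U^+$ and $U^-$ be the upper and lower unitriangular groups. Let $\Fl$ be the variety of complete flags of $\C^n$. For $\sigma\in\Sn_n$, let $F_\sigma$ be the flag with subspaces $\langle e_{\sigma(1)},\ldots,e_{\sigma(i)}\rangle$. For a flag $F$, over $\C$ or over an extension field, define permutations $\min F$ and $\max F$ by
\[
F\in U^-F_{\min F}\cap U^+F_{\max F}.
\]
The conditions $\min F\leq w$ and $\max F\geq u$ are open. For $u\leq w$, the Richardson variety is
\[
R_{u,w}=\{F\in\Fl:\min F\geq u,\ \max F\leq w\}.
\]
We write $\Delta_S$ for the Pl\"ucker coordinates. We use the following standard facts; see \cite{Deodhar85,Richardson} and \cite[Chapter 2]{BB}.
\begin{itemize}
\item[(R1)] There is a flag with $\min F=u$ and $\max F=w$ if and only if $u\leq w$. In this case $R_{u,w}$ is irreducible of dimension $\ell(w)-\ell(u)$, and its $H$-fixed points are the $F_\sigma$ with $\sigma\in[u,w]$.
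\item[(R2)] The orbit closure $\overline{HF}$ contains $F_{\min F}$ and $F_{\max F}$, and it is contained in $R_{\min F,\max F}$. For $|S|=c$, the coordinate $\Delta_S$ is not identically zero on $R_{u,w}$ if and only if $S=\sigma[c]$ for some $\sigma\in[u,w]$.
\item[(R3)] If $\sigma\leq\sigma'$, then $|\sigma[c]\cap[h]|\geq|\sigma'[c]\cap[h]|$ for all $c,h$. For a simple reflection $s$, the two maps sending $\sigma$ to the smaller, respectively the larger, of $\sigma$ and $s\sigma$ preserve the Bruhat order.
\end{itemize}

A list of transpositions forms a forest exactly when the corresponding roots are linearly independent. The next lemma is due to Tsukerman and Williams \cite[\S4]{TW}. We include a short proof.

\begin{lemma}
\label{L1}
Let $u=\pi_0<\pi_1<\ldots<\pi_d=w$ be a maximal chain in $[u,w]$. The following are equivalent.
\begin{itemize}
\item[\rm (i)] The transpositions $\pi_j\pi_{j-1}^{-1}$ form a forest.
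\item[\rm (ii)] The transpositions $\pi_{j-1}^{-1}\pi_j$ form a forest.
\item[\rm (iii)] The torus $H$ has a dense orbit in $R_{u,w}$.
\end{itemize}
In particular, being of forest type does not depend on the chain, passes to subintervals, and passes from $[u,w]$ to $[u^{-1},w^{-1}]$.
\end{lemma}

\begin{proof}
Let $\beta_j$ and $\beta'_j$ be the roots of the transpositions in (i) and (ii). Then $u\beta'_j=\pm u\pi_{j-1}^{-1}\beta_j$ is congruent to $\pm\beta_j$ modulo the span of $\beta_1,\ldots,\beta_{j-1}$. So (i) and (ii) are equivalent.

The torus acts on the curve $R_{\pi_{j-1},\pi_j}\subset R_{u,w}$ through $\pm\beta_j$. Under (i), the kernel of its action on $R_{u,w}$ thus has codimension at least $d=\dim R_{u,w}$, which gives (iii). Under (iii), there are finitely many orbits, so each $R_{u,\pi_j}$ is an orbit closure of dimension $j$. The moment polytope of $R_{u,\pi_{j-1}}$ is a facet of the polytope of $R_{u,\pi_j}$, and it does not contain the vertex $\pi_j$. The roots $\beta_1,\ldots,\beta_{j-1}$ are parallel to this facet and $\beta_j$ is not. This gives (i).
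\end{proof}

\section{Springer fibers and lattices}
\label{S3}

\subsection{Flags over the field of Laurent series}

Let $\OO=\C[[t]]$ and $\FF=\C((t))$, with valuation $\val$. We add zeros to the shape $\lambda$ of $T$ so that it has $n$ parts. Thus $r=\lambda_1$, and $\lambda_p\geq k$ if and only if $p\leq c_k$. For $0\leq k\leq r$, set
\[
d_k=\mathrm{diag}\big(t^{\max(\lambda_p-k,\,0)}\big)_{p=1}^n,\qquad \Lambda_k=d_k\OO^n.
\]
We take $V=\Lambda_r/\Lambda_0$, and we let $x$ be multiplication by $t$. Then $x$ has type $\lambda$ and $\ker x^k=\Lambda_k/\Lambda_0$.

Let $A=(A_0\subset\ldots\subset A_n)$ be a complete flag of $\FF^n$. We attach to it the following data.
\begin{itemize}
\item $A^{(k)}\in\Fl$ is the reduction modulo $t$ of $(d_k^{-1}A_i\cap\OO^n)_i$. It is the flag induced by $A$ on $\Lambda_k/t\Lambda_k$.
\item $V_i(A)$ is the image of $A_i\cap\Lambda_r$ in $V$. We call $A$ {\em admissible} if $\dim V_i(A)=i$ for all $i$. In this case $V(A)=(V_i(A))_i$ lies in $\mathcal{B}_x$.
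\item $C_k(A)$ is the set of indices $i$ at which $\dim\,(A_i\cap\Lambda_k)/(A_i\cap\Lambda_{k-1})$ increases.
\end{itemize}
The last quotient is isomorphic to $(V_i(A)\cap\ker x^k)/(V_i(A)\cap\ker x^{k-1})$. Hence
\begin{equation}
\label{columns}
\mbox{$A$ is admissible and $V(A)\in\mathcal{B}_x^T$}\quad\Longleftrightarrow\quad C_k(A)=C_k\ \mbox{ for all $k$}.
\end{equation}

\begin{lemma}
\label{L2}
For $1\leq k\leq r$ we have
\[
\min A^{(k)}\leq\max A^{(k-1)}\leq\max A^{(k)}\quad\mbox{and}\quad C_k(A)=(\max A^{(k-1)})^{-1}[c_k].
\]
\end{lemma}

\begin{proof}
Let $E'=\langle e_p:p\leq c_k\rangle$ and $E''=\langle e_p:p>c_k\rangle$. We identify $E'$ with $\Lambda_k/\Lambda_{k-1}\cong t\Lambda_k/t\Lambda_{k-1}$ and $E''$ with $\Lambda_{k-1}/t\Lambda_k$. Then $\Lambda_{k-1}/t\Lambda_{k-1}$ has $E'$ as a subspace and $E''$ as the quotient, while $\Lambda_k/t\Lambda_k$ has $E''$ as a subspace and $E'$ as the quotient. The flags $A^{(k-1)}$ and $A^{(k)}$ induce the same filtrations $F'$ of $E'$ and $F''$ of $E''$, namely those induced by $A$.

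The flag $F=F'\oplus F''$ lies in the closure of the $H$-orbit of $A^{(k)}$. Moreover $A^{(k-1)}\in U^+F$ and $A^{(k)}\in U^-F$. Therefore
\[
\min A^{(k)}=\min F\leq\max F=\max A^{(k-1)},\qquad \max F\leq\max A^{(k)}.
\]
Finally $\dim\,(A_i\cap\Lambda_k)/(A_i\cap\Lambda_{k-1})=\dim F'_i=|(\max F)[i]\cap[c_k]|$.
\end{proof}

\begin{lemma}
\label{L3}
Every point of $\mathcal{B}_x$ equals $V(A)$ for some admissible $A$. For every open subset $\Omega\subset\Fl\times\Fl$, the set
\[
\mathcal{B}_x(\Omega)=\{V(A):A\mbox{ admissible},\ (A^{(0)},A^{(r)})\in\Omega\}
\]
is open in $\mathcal{B}_x$.
\end{lemma}

\begin{proof}
Let $\mathcal{Y}$ be the variety of tuples $(V_\bullet,v_1,\ldots,v_n)$ with $V_\bullet\in\mathcal{B}_x$ and $v_i\in\Lambda_r/t\Lambda_0$, such that the image of $v_i$ in $V$ lies in $V_i\setminus V_{i-1}$ and the $v_i$ form a basis modulo $t\Lambda_r$. It is an open subset of a vector bundle over $\mathcal{B}_x$, so the projection $\mathcal{Y}\to\mathcal{B}_x$ is open. The projection is also surjective. Indeed, a basis of $V$ spans the quotient $V/xV$ of the $n$-dimensional space $\Lambda_r/t\Lambda_r$, so it has lifts that form a basis of this space.

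Lift the $v_i$ to $\Lambda_r$ and put $A_i=\FF v_1+\ldots+\FF v_i$. Then $A$ is admissible and $V(A)=V_\bullet$, and every admissible flag is obtained in this way. The flag $A^{(r)}$ is given by the $v_i$ modulo $t\Lambda_r$. Let $(x_{ij})$ be the matrix of $x$ in the basis of $V$ given by the $v_i$. The vectors
\begin{equation}
\label{vprime}
v'_j=tv_j-\sum_{i<j}x_{ij}v_i
\end{equation}
form a basis of $\Lambda_0$ adapted to $A$, so $A^{(0)}$ is given by the $v'_j$ modulo $t\Lambda_0$. Thus $(A^{(0)},A^{(r)})$ is a regular function on $\mathcal{Y}$, and the lemma follows.
\end{proof}

\subsection{The stabilizer of the two lattices}

Let $\Gamma\subset\mathrm{GL}_n(\FF)$ be the stabilizer of both $\Lambda_0$ and $\Lambda_r$. It acts on $V$ by elements of $Z(x)$, and $V(gA)=gV(A)$ for $g\in\Gamma$. Since $\lambda$ is nonincreasing, $\Gamma$ contains
\[
H(\OO),\qquad U^-(\OO),\qquad d_0\,U^+(\OO)\,d_0^{-1},
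\]
as well as the stabilizer $\Sn_\lambda$ of $\lambda$ in $\Sn_n$. For $g\in U^-$, let $\overline{g}$ be the matrix obtained by replacing with $0$ the entries $g_{pq}$ with $\lambda_p\neq\lambda_q$. An element $g\in U^-(\OO)$ acts on $A^{(r)}$ by $g(0)$ and on $A^{(0)}$ by $\overline{g(0)}$.

\section{Orbital varieties with a dense orbit}
\label{S4}

\subsection{An upper bound for the dimension of an orbit}

\begin{proposition}
\label{P2}
Let $A$ be admissible. Assume that $A^{(r)}=F_w$, where $w$ is the shortest element of $\Sn_\lambda w$, and put $u=\max A^{(0)}$. Let $X\in\mathfrak{n}$ be the matrix of $x$ in a basis adapted to $V(A)$. Then there are transpositions $\kappa_1,\ldots,\kappa_f$ with
\[
w>w\kappa_1>w\kappa_1\kappa_2>\ldots>w\kappa_1\cdots\kappa_f=u
\]
such that, if $\rho$ is the dimension of the span of their roots,
\begin{equation}
\label{bound}
\dim B\cdot X\ \leq\ \tfrac12\dim\mathcal{O}_\lambda-\tfrac12\big(\ell(w)-\ell(u)+f\big)+\rho.
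\end{equation}
\end{proposition}

\begin{proof}
Fix a basis $v_1,\ldots,v_n$ of $\Lambda_r$ adapted to $A$, with $v_i\equiv e_{w(i)}$ modulo $t$. Let $\mathcal{E}$ be the algebra of $\FF$-linear maps that preserve $\Lambda_r$ and all the $A_i$. Let $E\subset\mathcal{E}$ be the subalgebra of those that also preserve $\Lambda_0$, and let $I=\{g\in\mathcal{E}:g\Lambda_r\subset\Lambda_0\}$. An element of $\mathcal{E}$ is an arbitrary choice of vectors $gv_i\in A_i\cap\Lambda_r$. Hence $\dim\mathcal{E}/I=\sum_i\dim V_i(A)=\dim B$. The algebra $E/I$ embeds in the centralizer of $X$ in the Lie algebra of $B$. Therefore
\begin{equation}
\label{orbit}
\dim B\cdot X\leq\dim\mathcal{E}/E.
\end{equation}
For $g\in\mathcal{E}$, let $\chi_i(g)\in\C$ be the constant term of the eigenvalue of $g$ on $A_i/A_{i-1}$.

\smallskip
{\em Step 1: a segment of norms.}
Choose a small $\delta>0$, and then general real numbers $\epsilon_1>\ldots>\epsilon_n>0$ that are much smaller than $\delta$. For $\tau\in[\delta,1-\delta]$ define
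\[
\nu_\tau\Big(\sum_pf_pe_p\Big)=\min_p\,(\val f_p+\epsilon_p-\tau\lambda_p),
\]
and let $\mathfrak{p}_\tau$ be the algebra of linear maps that do not decrease $\nu_\tau$. Explicitly,
\[
\mathfrak{p}_\tau=\{(g_{pq}):\val g_{pq}\geq\tau(\lambda_p-\lambda_q)-\epsilon_p+\epsilon_q\}.
\]
The elements of $\mathfrak{p}_\delta$ preserve $\Lambda_r$, and those of $\mathfrak{p}_{1-\delta}$ preserve $\Lambda_0$. Put
\[
E_\tau=\mathcal{E}\cap\bigcap_{\delta\leq\tau'\leq\tau}\mathfrak{p}_{\tau'}.
\]
Then $E_{1-\delta}\subset E$, so it suffices to bound the codimension of $E_{1-\delta}$ in $\mathcal{E}$.

Call $\tau$ {\em critical} if two of the numbers $\epsilon_p-\tau\lambda_p$ are congruent modulo $\Z$. A pair with $\lambda_p>\lambda_q$ gives $\lambda_p-\lambda_q-1$ critical values, and a pair with $\lambda_p=\lambda_q$ gives none. Different pairs give different values, because the $\epsilon_p$ are general. We have
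\[
\sum_{p<q}(\lambda_p-\lambda_q)=n^2-\sum_p(2p-1)\lambda_p=\dim\mathcal{O}_\lambda.
\]
So the number of critical values is $\dim\mathcal{O}_\lambda-N$, where $N=|\{p<q:\lambda_p>\lambda_q\}|$.

Let $\gamma_i(\tau)$ be the maximum of $\nu_\tau$ on $v_i+A_{i-1}$, attained at some vector $v_i(\tau)$. These vectors form an orthogonal basis, that is, $\nu_\tau(\sum f_iv_i(\tau))=\min_i(\val f_i+\gamma_i(\tau))$. The sum $\gamma_1+\ldots+\gamma_i$ is the norm of $v_1\wedge\cdots\wedge v_i$, which is a minimum of finitely many affine functions of $\tau$. Thus each $\gamma_i$ is continuous.

If $\tau$ is not critical, then for a nonzero vector the minimum defining $\nu_\tau$ is attained at only one index $p$, which we call the leading index. The leading indices $\pi_\tau(i)$ of the $v_i(\tau)$ form a permutation $\pi_\tau$, and $\pi_\tau[i]$ is the set of leading indices of the nonzero vectors of $A_i$. We have $\gamma_i(\tau)\equiv\epsilon_{\pi_\tau(i)}-\tau\lambda_{\pi_\tau(i)}$ modulo $\Z$. Hence, between two consecutive critical values, $\pi_\tau$ is constant and $\gamma_i$ has slope $-\lambda_{\pi_\tau(i)}$. The algebra $E_\tau$ and the integer
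\[
m(\tau)=\sum_{i<j}\lceil\gamma_j(\tau)-\gamma_i(\tau)\rceil
\]
are also constant there.

\smallskip
{\em Step 2: the two ends.}
At $\tau=\delta$, the leading index of $v_i$ is $w(i)$. So $\pi_\delta=w$ and $\gamma_i(\delta)=\epsilon_{w(i)}-\delta\lambda_{w(i)}$. Since $w$ is shortest in its coset, its inversions are exactly the pairs $i<j$ with $\lambda_{w(i)}<\lambda_{w(j)}$. It follows that, for $i<j$, the number $\gamma_j(\delta)-\gamma_i(\delta)\in(-1,1)$ is positive if and only if $\lambda_{w(i)}>\lambda_{w(j)}$. There are $N-\ell(w)$ such pairs. The algebra $E_\delta$ is cut out in $\mathcal{E}$ by the vanishing modulo $t$ of the corresponding entries $g_{w(i)w(j)}$. Thus
\begin{equation}
\label{start}
\dim\mathcal{E}/E_\delta=m(\delta)=N-\ell(w).
\end{equation}

At $\tau=1-\delta$, the basis vector $t^{\lambda_p}e_p$ of $\Lambda_0$ has norm $\delta\lambda_p+\epsilon_p$, which is strictly decreasing in $p$. So the leading index of a vector of $\Lambda_0\setminus t\Lambda_0$ is the largest index that occurs in its reduction, and $\pi_{1-\delta}=\max A^{(0)}=u$. By (\ref{vprime}), $\Lambda_0$ has a basis whose $i$-th vector lies in $tv_i+A_{i-1}$. Hence $\gamma_i(1-\delta)=-1+\delta\lambda_{u(i)}+\epsilon_{u(i)}$, and
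\begin{equation}
\label{end}
m(1-\delta)=\ell(u).
\end{equation}

\smallskip
{\em Step 3: crossing a critical value.}
Let $\tau_0$ be critical for the pair $p,q$, with $\lambda_p>\lambda_q$, so that $p<q$. After multiplying $e_p$ and $e_q$ by powers of $t$, they have the same norm $\eta$. Their classes $\bar e_p,\bar e_q$ form a basis of the plane $\Pi=\{\nu_{\tau_0}\geq\eta\}/\{\nu_{\tau_0}>\eta\}$. The filtration of $\Pi$ induced by $A$ jumps at two indices $a<b$, which are the indices with $\gamma_i(\tau_0)\equiv\eta$. Let $L\subset\Pi$ be the line induced by $A_a$. An element $g\in\mathcal{E}\cap\mathfrak{p}_{\tau_0}$ acts on $\Pi$ and preserves $L$, with eigenvalues $\chi_a(g)$ on $L$ and $\chi_b(g)$ on $\Pi/L$.

Just before $\tau_0$, the algebra $\mathfrak{p}_\tau$ is the stabilizer of the line $\C\bar e_p$ in $\mathfrak{p}_{\tau_0}$. A vector whose class in $\Pi$ is nonzero then has leading index $q$, unless this class lies in $\C\bar e_p$. Just after $\tau_0$, the same holds with $p$ and $q$ exchanged. Near $\tau_0$, the only values of $\pi_\tau$ that can change are those at $a$ and $b$, and the only term of $m(\tau)$ that can change is $\lceil\gamma_b-\gamma_a\rceil$. There are three cases.
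\begin{itemize}
\item[$(+)$] $L=\C\bar e_p$. Then $(\pi_\tau(a),\pi_\tau(b))=(p,q)$ on both sides. The function $\gamma_b-\gamma_a$ increases through an integer, so $m$ increases by $1$. The codimension of $E_\tau$ increases by at most $1$.
\item[$(-)$] $L=\C\bar e_q$. Then $(\pi_\tau(a),\pi_\tau(b))=(q,p)$ on both sides, and $m$ decreases by $1$. The algebra $E_\tau$ does not change, since its elements already preserve $L$.
\item[$(0)$] $L$ is neither of these lines. Then $(\pi_\tau(a),\pi_\tau(b))$ changes from $(q,p)$ to $(p,q)$. So $\pi_\tau$ is multiplied on the right by the transposition $(a\,b)$ and decreases in the Bruhat order. The function $\gamma_b-\gamma_a$ decreases to an integer and increases again, so $m$ does not change. An endomorphism of $\Pi$ that preserves $L$ and $\C\bar e_p$ also preserves $\C\bar e_q$ if and only if it is a scalar. So $E_\tau$ is cut by the equation $\chi_a=\chi_b$.
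\end{itemize}

\smallskip
{\em Step 4: the count.}
Let $n_+$, $n_-$ and $f$ be the numbers of critical values of the three kinds. Those of the last kind give the transpositions $\kappa_1,\ldots,\kappa_f$. An equation $\chi_a=\chi_b$ that follows from the earlier equations of this form does not change $E_\tau$. So these $f$ values together raise the codimension by at most $\rho$. By (\ref{orbit}) and (\ref{start}),
\[
\dim B\cdot X\leq N-\ell(w)+n_++\rho.
\]
By Step 1, (\ref{start}) and (\ref{end}),
\[
n_++n_-+f=\dim\mathcal{O}_\lambda-N,\qquad n_+-n_-=\ell(u)+\ell(w)-N.
\]
Solving for $n_+$ and substituting gives (\ref{bound}).
\end{proof}

\subsection{Flags attached to a defining chain}

\begin{lemma}
\label{L4}
Let $\sigma_1\leq\ldots\leq\sigma_r$ be a defining chain for $T$. There is an admissible flag $A$ with $V(A)\in\mathcal{B}_x^T$ such that $\min A^{(0)}=\sigma_1^{-1}$ and $A^{(r)}=F_w$ for some $w\leq\sigma_r^{-1}$.
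\end{lemma}

\begin{proof}
Let $g\in U^-$ and $0\leq j\leq k\leq r$. The exponents of the diagonal matrix $d_k^{-1}d_j$ are nonincreasing, so $d_j^{-1}(d_kgd_k^{-1})d_j\in U^-(\OO)$. Consequently, replacing $A$ with $d_kgd_k^{-1}A$ changes none of $C_1(A),\ldots,C_k(A)$ and $\min A^{(0)}$, and it replaces $A^{(k)}$ with $gA^{(k)}$. Call this a modification at $k$.

Put $\pi_k=\sigma_k^{-1}$ and start with the coordinate flag $A=F_{\pi_1}$. Suppose that, for some $k<r$, we have $C_j(A)=C_j$ for $j\leq k$ and $\min A^{(k)}\leq\pi_{k+1}$. This holds for $k=0$. By (R1), a modification at $k$ achieves $\max A^{(k)}=\pi_{k+1}$. Lemma \ref{L2} then gives $C_{k+1}(A)=C_{k+1}$ and $\min A^{(k+1)}\leq\pi_{k+1}$, so the induction continues. At the end, $w=\min A^{(r)}$ satisfies $w\leq\pi_r$, and a modification at $r$ achieves $A^{(r)}=F_w$. We conclude by (\ref{columns}).
\end{proof}

\begin{lemma}
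\label{L5}
Let $u,w\in\Sn_n$. There is an open set $\Omega\subset\Fl\times\Fl$, containing all pairs $(F,F_w)$ with $\max F\geq u$, with the following property. If $(A^{(0)},A^{(r)})\in\Omega$, then the $\Gamma$-orbit of $A$ contains a flag $A'$ with $\min A'\geq u$ and $\max A'=w$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sn_n$, put $U^\pm_\sigma=U^\pm\cap\sigma U^-\sigma^{-1}$. The two maps that send $(g^-,g^+)$ to $g^-g^+F_\sigma$ and to $g^+g^-F_\sigma$ are isomorphisms from $U^-_\sigma\times U^+_\sigma$ onto the same open subset $\Omega_\sigma\subset\Fl$, which contains $U^+F_\sigma$. Define
\[
\Omega=\big\{(F,\,g^-g^+F_w):\ g^\pm\in U^\pm_w,\ \ \max\big((\overline{g^-})^{-1}F\big)\geq u\big\}.
\]
This set is open and contains the required pairs.

Let $(A^{(0)},A^{(r)})\in\Omega$. The flag $A$ is an $\OO$-point of $\Fl$ whose closed point $A^{(r)}$ lies in $\Omega_w$. So $A=g^-g^+F_w$ with $g^\pm\in U^\pm_w(\OO)$. Replace $A$ with $(g^-)^{-1}A$, which lies in the same $\Gamma$-orbit. Now $\max A=w$, and $u'=\max A^{(0)}$ satisfies $u'\geq u$.

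Similarly, $d_0^{-1}A$ is an $\OO$-point whose closed point $A^{(0)}$ lies in $\Omega_{u'}$. So $d_0^{-1}A=h^+h^-F_{u'}$ with $h^\pm\in U^\pm_{u'}(\OO)$. The element $d_0(h^+)^{-1}d_0^{-1}$ of $\Gamma$ lies in $U^+(\FF)$, and it sends $A$ to $A'=d_0h^-F_{u'}$. Hence $\max A'=w$ and $\min A'=u'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\label{S4.3}

The implication (c)$\Rightarrow$(b) is clear.

Assume (b). Take $A$ and $w$ as in Lemma \ref{L4}, and take $\Omega$ as in Lemma \ref{L5} with $u=\sigma_1^{-1}$. As $\max A^{(0)}\geq\min A^{(0)}=u$, the open set $\mathcal{B}_x(\Omega)$ of Lemma \ref{L3} meets $K_T$. By Lemma \ref{L5}, every point of this open set is $Z(x)$-conjugate to $V(A')$ for some $\FF$-point $A'$ of $R=R_{\sigma_1^{-1},\sigma_r^{-1}}$.

By Lemma \ref{L1}, $R$ is a finite union of $H$-orbits $HF$. The stabilizer of a flag in $H$ is the unit group of an algebra, so it is a subtorus and a direct factor of $H$. Therefore the $\FF$-points of $HF$ form the set
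\[
H(\FF)F=\bigcup_{\nu\in\Z^n}H(\OO)\,t^\nu F.
\]
Since $H(\OO)\subset\Gamma$, a nonempty open subset of $K_T$ is covered by countably many $Z(x)$-orbits. One of them is dense. By Proposition \ref{P1}, this proves (a).

Assume (a). By Lemmas \ref{L3} and \ref{L4}, the points $V(A)$ with $\min A^{(r)}\leq w_T^{-1}$ form an open subset of $\mathcal{B}_x$ that meets $K_T$. Choose such a flag $A$ with $V(A)$ in the dense orbit of $K_T$. This orbit lies in $\mathcal{B}_x^T$. Acting by $U^-$ and then by $\Sn_\lambda$, we may assume that $A^{(r)}=F_w$, where $w\leq w_T^{-1}$ is shortest in $\Sn_\lambda w$. Put $u=\max A^{(0)}$ and apply Proposition \ref{P2}. The left side of (\ref{bound}) equals $\frac12\dim\mathcal{O}_\lambda$, while
\[
\rho\leq f\leq\ell(w)-\ell(u).
\]
So these three numbers are equal. The chain of Proposition \ref{P2} is therefore maximal, and its transpositions form a forest. By Lemma \ref{L1}, $[u^{-1},w^{-1}]$ is of forest type.

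By Lemma \ref{L2} and (\ref{columns}), the permutations $\sigma_k=(\max A^{(k-1)})^{-1}$ form a defining chain for $T$, with $\sigma_1=u^{-1}$ and $\sigma_r\leq w^{-1}\leq w_T$. The definition of $w_T$ forces $\sigma_r=w^{-1}=w_T$. The definition of $u_T$ then gives $u^{-1}\leq u_T$. So $[u_T,w_T]$ is a subinterval of $[u^{-1},w^{-1}]$, which proves (c). \qed

\begin{remark}
The tangent space at $X$ of the scheme $\mathcal{O}_\lambda\cap\mathfrak{n}$ is the symplectic orthogonal of the tangent space of $B\cdot X$ in $\mathcal{O}_\lambda$. Hence Theorem \ref{T1} also describes the components along which this scheme is generically reduced: they are the $X_T$ such that $[u_T,w_T]$ is of forest type.
\end{remark}

\section{Smoothness of the transposed component}
\label{S5}

\subsection{A combinatorial construction}

A {\em diagram} is a word $(i_1,\ldots,i_m)$ in the letters $1,\ldots,n-1$, some of whose positions are marked. A {\em route} of size $c$ is a sequence of subsets $S^0=[c],S^1,\ldots,S^m$ of $[n]$ that obeys the following rule for each $j$, with $i=i_j$. If $i\in S^{j-1}$ and $i+1\notin S^{j-1}$, then $S^j$ is either $S^{j-1}$ or $s_iS^{j-1}$. The second choice is called a {\em move}, and it is compulsory when $j$ is marked. In all other cases $S^j=S^{j-1}$. We call $S^m$ the end of the route. We write $\mathbf{1}_S\in\Z^n$ for the indicator vector of $S$.

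\begin{proposition}
\label{P3}
Let $[u,w]$ be of forest type. There is a diagram with the following properties.
\begin{itemize}
\item[\rm (a)] If $j$ is marked, no route has $i_j\notin S^{j-1}$ and $i_j+1\in S^{j-1}$.
\item[\rm (b)] The ends of the routes of size $c$ are the sets $\sigma[c]$ with $\sigma\in[u,w]$. Distinct routes have distinct ends.
\item[\rm (c)] Let $S,S',\tilde S,\tilde S'$ be ends of routes with $|S|=|\tilde S|$ and $\mathbf{1}_S+\mathbf{1}_{S'}=\mathbf{1}_{\tilde S}+\mathbf{1}_{\tilde S'}$. Then $\Delta_S\Delta_{S'}=\Delta_{\tilde S}\Delta_{\tilde S'}$ on $R_{u,w}$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $f_i(z)\in U^-$ by $e_i\mapsto e_i+ze_{i+1}$, and define $\dot s_i$ by $e_i\mapsto e_{i+1}$, $e_{i+1}\mapsto-e_i$; both fix the other basis vectors. Given a diagram, put $g(\mathbf{z})=g_m\cdots g_1$, where $g_j=\dot s_{i_j}$ if $j$ is marked and $g_j=f_{i_j}(z_j)$ otherwise. If (a) holds, then
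\begin{equation}
\label{routes}
g(\mathbf{z})(e_1\wedge\cdots\wedge e_c)=\sum_{\text{routes of size $c$}}\Big(\prod_jz_j\Big)\,e_{S^m}.
\end{equation}
Here the product is over the unmarked positions at which the route moves, and $e_S$ is the wedge product of the $e_i$, $i\in S$, in increasing order. Distinct routes give distinct monomials.

We first show, for any $u\leq w$, that there is a diagram satisfying (a), with $\ell(w)-\ell(u)$ unmarked positions, such that the flags $g(\mathbf{z})F_{\mathrm{id}}$ form a dense subset of $R_{u,w}$. This is the construction of \cite{Deodhar85,MR}. By (\ref{routes}) and (R2), such a diagram satisfies the first assertion of (b). We use induction on $\ell(w)$, starting with the empty diagram for $w=\mathrm{id}$. Choose $i$ with $s_iw<w$.

Suppose that $u\leq s_iw$. Append an unmarked letter $i$ to the diagram of $[u,s_iw]$. The group $f_i(\C)$ preserves $R_{u,w}$. The closure of $f_i(\C)R_{u,s_iw}$ is irreducible, and it contains both $R_{u,s_iw}$ and $F_w=\lim_{z\to\infty}f_i(z)F_{s_iw}$. By dimension it equals $R_{u,w}$.

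Suppose that $u\not\leq s_iw$. By (R3), $s_iu<u$ and $s_iu\leq s_iw$. Append a marked letter $i$ to the diagram of $[s_iu,s_iw]$. For $\sigma\in[s_iu,s_iw]$, the larger of $\sigma$ and $s_i\sigma$ lies in $[u,w]$, by (R3). It cannot be $\sigma$, because $u\not\leq s_iw$. So $s_i\sigma\in[u,w]$, and $i$ precedes $i+1$ in $\sigma$. The second fact shows that no set $\sigma[c]$ contains $i+1$ without $i$, which gives (a). The first fact and (R2) show that $\dot s_iR_{s_iu,s_iw}\subset R_{u,w}$, and equality holds by dimension.

Now assume that $[u,w]$ is of forest type. For an unmarked position $j$, let $\beta_j$ be the root obtained from $\mathbf{1}_{\{i_j+1\}}-\mathbf{1}_{\{i_j\}}$ by applying in turn the reflections of the marked positions after $j$. The map $\mathbf{z}\mapsto g(\mathbf{z})F_{\mathrm{id}}$ is $H$-equivariant if $H$ scales $z_j$ by $\beta_j$. It is a dominant map between varieties of the same dimension, and its target has a dense orbit by Lemma \ref{L1}. So the $\beta_j$ are linearly independent.

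By (a), every route satisfies $S^j=s_{i_j}S^{j-1}$ at a marked position. Hence $\mathbf{1}_{S^m}$ is the sum of a vector that depends only on $c$ and of the $\beta_j$ over the unmarked moves of the route. The end therefore determines these moves, and so the route. This completes (b).

Finally, $R_{u,w}$ is the closure of the $H$-orbit of $g(1,\ldots,1)F_{\mathrm{id}}$. By (\ref{routes}) and (b), the Pl\"ucker coordinates of this flag are equal to $1$ at all the ends of routes. This gives (c).
\end{proof}

\subsection{A variety of sequences of partial flags}
\label{S5.2}

Fix a defining chain for $T$ such that $[u,w]=[\sigma_1,\sigma_r]$ is of forest type, and fix a diagram as in Proposition \ref{P3}. For each $k$, let $(S_k^j)_{j=0}^m$ be the route that ends at $C_k$. Put
\[
\mu^j=\sum_{k=1}^r\mathbf{1}_{S_k^j}.
\]
Then $\mu^0=\lambda$ and $\mu^m=(1,\ldots,1)$.

Let $y$ be a nilpotent endomorphism of a space $W=J_1\oplus\cdots\oplus J_r$, where $J_k$ is a Jordan block of size $c_k$. It has type $\lambda^*$. The torus $D=(\C^*)^r$ acts on $W$ by scaling the blocks. Let $\mathcal{P}_j$ be the variety of partial flags $0=W_0\subset\ldots\subset W_n=W$ with $\dim W_h/W_{h-1}=\mu^j_h$. Let $Y\subset\mathcal{P}_0\times\cdots\times\mathcal{P}_m$ be the closed subscheme of the sequences $(W^0_\bullet,\ldots,W^m_\bullet)$ such that $W^0_h=\ker y^h$ for all $h$ and such that, for $1\leq j\leq m$,
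\begin{gather}
\label{incidence}
W^j_{i_j}\subset W^{j-1}_{i_j},\qquad W^j_h=W^{j-1}_h\ \mbox{ for $h\neq i_j$},\\
\label{stable}
yW^j_h\subset W^j_{h-1}\ \mbox{ for all $h$}.
\end{gather}
The scheme $Y$ is projective and $D$ acts on it. Let $\phi:Y\to\mathcal{B}_y$ be the projection to the last flag.

A $D$-fixed flag satisfying (\ref{stable}) is described by $r$ sets: the $k$-th set consists of the indices $h$ at which $W_h\cap J_k$ grows.

\begin{lemma}
\label{L6}
The $D$-fixed points of $Y$ correspond to the $r$-tuples of routes $(\tilde S^j_k)$, of sizes $c_1,\ldots,c_r$, such that $\sum_k\mathbf{1}_{\tilde S^j_k}=\mu^j$ for all $j$. The map $\phi$ is injective on them.
\end{lemma}

\begin{proof}
By (\ref{incidence}), a fixed point is an $r$-tuple of sequences of sets with the given sums, in which the $k$-th sequence starts at $[c_k]$ and each step is either trivial or a move. We check by induction on $j$ that the compulsory moves are made. Let $j$ be marked and let $i=i_j$. By Proposition \ref{P3}\,(a), the number of indices $k$ with $i\in\tilde S_k^{j-1}$ and $i+1\notin\tilde S_k^{j-1}$ is $\mu^{j-1}_i-\mu^{j-1}_{i+1}$. The same count for the routes $(S^j_k)$ shows that this number equals $\mu_i^{j-1}-\mu_i^j$. The latter is the number of sequences that move at step $j$, so all those that can move do so. Injectivity follows from Proposition \ref{P3}\,(b).
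\end{proof}

A tangent vector to $Y$ is a family of maps $\psi^j_h:W^j_h\to W/W^j_h$. Each condition in (\ref{incidence}) and (\ref{stable}) is made of inclusions $\theta(M)\subset M'$, where $M,M'$ are two of the subspaces and $\theta\in\{1,y\}$. The corresponding condition on the tangent vector is
\begin{equation}
\label{tangent}
\theta\,\psi_M(v)\equiv\psi_{M'}(\theta v)\pmod{M'}\qquad\mbox{for $v\in M$}.
\end{equation}
At a fixed point, the tangent space is the direct sum of its parts of type $(k,l)$, in which all the maps send the $J_k$-summand to the $J_l$-summand and vanish on the other summands.

\begin{lemma}
\label{L7}
Let $\xi\in Y$ be a fixed point and let $\psi$ be a nonzero tangent vector at $\xi$ of type $(k,l)$. Then $k\neq l$, and $\psi$ is tangent to a $D$-stable curve in $Y$ that joins $\xi$ to another fixed point $\tilde\xi$. Each subspace $M$ of $\xi$ is replaced in $\tilde\xi$ by a subspace with a larger or equal $J_l$-summand and with the same summands outside $J_k\oplus J_l$. If $d\phi(\psi)=0$, then $\phi(\tilde\xi)=\phi(\xi)$.
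\end{lemma}

\begin{proof}
Suppose that $k=l$. We fix $j$, omit it from the notation, and show that $\psi_h=0$ by induction on $h$. Assume that $\psi_{h-1}=0$. If $W_h\cap J_k=W_{h-1}\cap J_k$, apply (\ref{tangent}) to the inclusion $W_{h-1}\subset W_h$. Otherwise $W_h\cap J_k=y^{-1}(W_{h-1})\cap J_k$, and we apply (\ref{tangent}) to $yW_h\subset W_{h-1}$. In both cases $\psi_h=0$. This contradicts $\psi\neq0$.

So $k\neq l$. Lift each $\psi_M$ to a map $M\to J_l$ that vanishes on the summands other than $M\cap J_k$. For $z\in\C$, set
\[
M(z)=\{v+z\psi_M(v):v\in M\}.
\]
This subspace contains $M\cap J_l$, so (\ref{tangent}) gives $\theta(M(z))\subset M'(z)$. The subspaces $M(z)$ therefore define a curve in $Y$, formed by $\xi$ and one $D$-orbit. Its limit $\tilde\xi$ as $z\to\infty$ is obtained by replacing $M\cap J_k$ with the kernel of $\psi_M$ on it, and by adding the image of $\psi_M$ to $M\cap J_l$. The assertions follow.
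\end{proof}

\begin{proposition}
\label{P4}
The map $\phi$ is a closed embedding, and $Y$ is smooth of pure dimension $\dim\mathcal{B}_y$.
\end{proposition}

\begin{proof}
By Lemmas \ref{L6} and \ref{L7}, $d\phi$ is injective at every fixed point. The set where it is not injective is closed and $D$-stable, so it is empty by Borel's fixed point theorem. The diagonal is then open in $Y\times_{\mathcal{B}_y}Y$. Its complement is closed and has no fixed point, by Lemma \ref{L6}, so it is empty too. Thus $\phi$ is proper, injective and unramified, that is, a closed embedding.

If $m=0$, then $Y$ and $\mathcal{B}_y$ are points. Assume that $m\geq1$. Consider the symplectic varieties
\[
\mathcal{T}_j=T^*\mathcal{P}_j=\{(W_\bullet,z)\in\mathcal{P}_j\times\mathrm{End}(W):zW_h\subset W_{h-1}\mbox{ for all $h$}\},
\]
and write $\mathcal{T}_j^-$ for $\mathcal{T}_j$ with the opposite form. Condition (\ref{incidence}) defines a single $\mathrm{GL}(W)$-orbit in $\mathcal{P}_{j-1}\times\mathcal{P}_j$. Let $\mathcal{L}_j\subset\mathcal{T}_{j-1}^-\times\mathcal{T}_j$ consist of the pairs lying over this orbit that have the same $z$. Up to a sign in one factor, it is the conormal bundle of the orbit, so it is a smooth Lagrangian subvariety. In
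\[
(\mathcal{T}_0^-\times\mathcal{T}_1)\times(\mathcal{T}_1^-\times\mathcal{T}_2)\times\cdots\times(\mathcal{T}_{m-1}^-\times\mathcal{T}_m),
\]
let $\mathcal{L}=\prod_j\mathcal{L}_j$, and let $\mathcal{N}$ be the locus where the two components in $\mathcal{T}_j$ agree for $0<j<m$. Then $Y$ is the scheme-theoretic fiber of $\mathcal{L}\cap\mathcal{N}\to\mathcal{T}_0$ over the point $o=((\ker y^h)_h,y)$.

At a point of $Y$, the symplectic orthogonal of $T\mathcal{L}+T\mathcal{N}$ is $T\mathcal{L}\cap(T\mathcal{N})^\perp$. The space $(T\mathcal{N})^\perp$ consists of the vectors of $T\mathcal{N}$ whose components in $\mathcal{T}_0$ and $\mathcal{T}_m$ vanish. So this orthogonal is $\ker d\phi=0$. Hence $\mathcal{L}$ and $\mathcal{N}$ meet transversally along $Y$, and $\mathcal{L}\cap\mathcal{N}$ is smooth there, of dimension $\frac12(\dim\mathcal{T}_0+\dim\mathcal{T}_m)$.

The stabilizer of $o$ in $\mathrm{GL}(W)$ is $Z(y)$, and $\dim\mathcal{T}_0=n^2-\sum_p\lambda_p^2=\dim\mathcal{O}_{\lambda^*}$. So the orbit of $o$ is open in $\mathcal{T}_0$. Over this orbit, $\mathcal{L}\cap\mathcal{N}$ is a homogeneous fiber bundle with fiber $Y$. Therefore $Y$ is smooth, of pure dimension
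\[
\tfrac12(\dim\mathcal{T}_m-\dim\mathcal{T}_0)=\sum_p\binom{\lambda_p}{2}=\dim\mathcal{B}_y.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\label{S5.3}

By Theorem \ref{T1}, the construction of Section \ref{S5.2} applies to $T$. Let $\xi\in Y$ be the fixed point given by the routes $(S^j_k)$, so that $\phi(\xi)$ is described by the sets $C_1,\ldots,C_r$. Let $K$ be the connected component of $\phi(Y)$ that contains $\phi(\xi)$. By Proposition \ref{P4}, $K$ is a smooth irreducible component of $\mathcal{B}_y$. It remains to show that $K=K_{T^*}$.

We claim that every nonzero tangent vector at $\xi$ of type $(k,l)$ has $k<l$. Suppose that $l<k$. By Lemmas \ref{L6} and \ref{L7}, there are ends of routes $\tilde C_l$ and $\tilde C_k$, of sizes $c_l$ and $c_k$, such that
\[
\mathbf{1}_{\tilde C_l}+\mathbf{1}_{\tilde C_k}=\mathbf{1}_{C_l}+\mathbf{1}_{C_k},\qquad
|\tilde C_l\cap[h]|>|C_l\cap[h]|\ \mbox{ for some $h$}.
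\]
Consider the irreducible subvariety $R_{\sigma_l,\sigma_k}\subset R_{u,w}$. By (R2) and (R3), $\Delta_{\tilde C_l}$ vanishes on it. On the other hand, $\Delta_{C_l}$ is nonzero at $F_{\sigma_l}$ and $\Delta_{C_k}$ is nonzero at $F_{\sigma_k}$, so their product does not vanish identically on it. This contradicts Proposition \ref{P3}\,(c), and the claim follows.

Let $z\in\C^*$ act on $J_k$ by $z^k$. By the claim, all the weights of the tangent space of $K$ at $\phi(\xi)$ are positive. Hence a general flag $W_\bullet\in K$ tends to $\phi(\xi)$ as $z\to0$. Writing $J_{\geq k}=J_k\oplus\cdots\oplus J_r$, this means that
\begin{equation}
\label{cell}
\dim\,(W_i\cap J_{\geq k})/(W_i\cap J_{\geq k+1})=|C_k\cap[i]|\quad\mbox{for all $i,k$}.
\end{equation}

We show by induction on $n$ that a flag of $\mathcal{B}_y$ satisfying (\ref{cell}) lies in $\mathcal{B}_y^{T^*}$. Let $C_k$ be the column that contains $n$. The hyperplane $W_{n-1}$ contains $yW+J_{\geq k+1}$, and it does not contain $J_k$. For $l<k$ we have $c_l\geq c_k$, so there is a surjection $J_l\to J_k$ commuting with $y$. Using multiples of these maps, we obtain an element of $Z(y)$ that preserves every $J_{\geq l}$ and sends $W_{n-1}$ to $yJ_k\oplus\bigoplus_{l\neq k}J_l$. The Jordan type of this space is the shape of $(T^*)_{\leq n-1}$, and the induction hypothesis applies to it.

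Thus a general point of $K$ lies in $\mathcal{B}_y^{T^*}$, and $K=K_{T^*}$. By Proposition \ref{P1}, $X_{T^*}$ is smooth as well. \qed

\begin{remark}
Suppose that $y$ is skew-adjoint for an orthogonal or symplectic form, and that $K_{T^*}$ is stable under the involution that takes a flag to its orthogonal. If $T$ satisfies the conditions of Theorem \ref{T1}, the fixed point set of this involution in $K_{T^*}$ is smooth. By the argument of \cite{FM18}, every component of the Springer fiber of type B, C or D that lies in $K_{T^*}$ is then smooth.
\end{remark}

\section{An example}
\label{S6}

In this section we take $n=8$ and
\[
T=\mbox{\scriptsize$\young(1248,36,57)$}\,,\qquad T^*=\mbox{\scriptsize$\young(135,267,4,8)$}\,.
\]

\begin{proposition}
\label{P5}
\begin{itemize}
\item[\rm (a)] The orbital variety $X_T$ has no dense $B$-orbit.
\item[\rm (b)] The component $K_{T^*}$ is an iterated $\mathbb{P}^1$-bundle. In particular, $X_{T^*}$ is smooth.
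\end{itemize}
\end{proposition}

\begin{proof}
(a) The columns of $T$ are $\{1,3,5\}$, $\{2,6,7\}$, $\{4\}$ and $\{8\}$. The two defining chains described in Section \ref{S1.4} are
\begin{gather*}
13524678\leq26713458\leq46712358\leq84612357=w_T,\\
u_T=15327468\leq27614358\leq48612357\leq84612357.
\end{gather*}
We get $\ell(w_T)-\ell(u_T)=14-6=8$. A forest on $8$ vertices has at most $7$ edges, so (a) follows from Theorem \ref{T1}.

(b) Let $y\in\mathrm{End}(W)$ have type $(3,3,1,1)$. The spaces $\mathrm{Im}\,y$ and $\ker y$ have dimension $4$. Their intersection is the plane $\mathrm{Im}\,y^2$, and their sum is $\ker y^2$. Choose three-dimensional subspaces $P$ and $Q$ with
\[
\mathrm{Im}\,y^2\subset P\subset\mathrm{Im}\,y,\qquad\mathrm{Im}\,y^2\subset Q\subset\ker y,
\]
and put $W_4=P+Q$. Next choose $W_2$ and $W_6$, of dimensions $2$ and $6$, with
\[
yP\subset W_2\subset Q,\qquad Q+\mathrm{Im}\,y\subset W_6\subset y^{-1}(P).
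\]
The four bounds have dimensions $1$, $3$, $5$ and $7$. Finally, complete the flag with arbitrary $W_1,W_3,W_5,W_7$. Each of these eight choices ranges over a projective line.

We have $yW_{2i}\subset W_{2i-2}$ for all $i$, so the flag lies in $\mathcal{B}_y$. The spaces $P=W_4\cap\mathrm{Im}\,y$ and $Q=W_4\cap\ker y$ are recovered from the flag. So this iterated bundle embeds in $\mathcal{B}_y$. As $\dim\mathcal{B}_y=6+1+1=8$, its image is a component.

For general choices, the dimensions of $W_i\cap\ker y$ and $W_i\cap\ker y^2$, for $i=1,\ldots,8$, are respectively
\[
1,2,2,3,3,3,3,4\qquad\mbox{and}\qquad1,2,3,4,4,5,5,6.
\]
So the columns of the corresponding tableau are $\{1,2,4,8\}$, $\{3,6\}$ and $\{5,7\}$, and the component is $K_{T^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $n>8$, add the entries $9,\ldots,n$ at the bottom of the first column of $T$, and call the result $T_n$. Taking the upper left $8\times8$ block gives an equivariant dominant map from $X_{T_n}$ to the closure of $X_T$. So $X_{T_n}$ has no dense orbit. In $T_n^*$ the new entries extend the first row. For $8\leq i\leq n$, every flag of $K_{T_n^*}$ therefore has $W_i=\ker y^{i-5}$, where $y$ now has type $(n-5,3,1,1)$. Hence $K_{T_n^*}\cong K_{T^*}$ is smooth.
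\end{proof}

\begin{remark}
The example was suggested by the interval $[1324,4231]$ of $\Sn_4$. It is not of forest type, but its Richardson variety is toric for a torus larger than $H$. Such varieties are studied by Gorsky, Kim and Sherman-Bennett \cite{GKS}. The component in Proposition \ref{P5}\,(b) has Picard number $8$, whereas the ambient flag variety has Picard number $7$. We do not know whether every failure of the converse of Theorem \ref{T2} is caused in this way by line bundles that do not extend to the flag variety.
\end{remark}

\end{document}
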